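\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\numberwithin{equation}{section}

\title[Totally Positive Integers in a Cubic Field]{A Short Proof of Mao's Formula for Totally Positive Integers in a Cubic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mao finds the asymptotics of a logarithmically weighted sum of the errors made in counting totally positive integers of given trace in a totally real cubic field. We give a short proof, based on Poisson summation and a first order Taylor expansion at each unit. It uses neither the expansion in Gr\"ossencharacters nor Baker's theorem. The constant printed by Mao is right for fields of class number one. In general it must be corrected to take account of the different, as we show by an example.
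\end{abstract}

\maketitle

\section{Introduction}

In 1922 Hecke \cite{hecke} showed that the fractional parts of the multiples of a real quadratic irrational can be studied through a Dirichlet series. Behnke \cite{behnke} and Ash--Friedberg \cite{ash} carried his method over to totally real fields of higher degree, where the problem becomes that of counting totally positive integers by their trace.

Let $K$ be a totally real cubic field, with ring of integers $O_K$, different $\fd$, discriminant $D$ and regulator $R$. Write $\Tr(O_K)=\kappa\ZZ$ with $\kappa>0$. When $a$ is a positive multiple of $\kappa$, the totally positive integers of trace $a$ are the points of a translated plane lattice inside a triangle. We compare their number $N_a$ with the area of the triangle divided by the covolume, and put
\[
E_a=N_a-\frac{\kappa a^2}{2\sqrt D},\qquad
\varphi(s)=\sum_{a>0}\frac{E_a}{a^s},
\]
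where $E_a=0$ if $\kappa\nmid a$. The triangle has perimeter $O(a)$, so $E_a=O(a)$ and the series converges absolutely for $\Re(s)>2$.

Mao \cite{mao} (see also \cite{thesis}) determines the size of $\sum_{n\le X}E_n\log^k(X/n)$. His starting point is the expansion of $\varphi(s)$ in infinitely many Gr\"ossencharacter $L$-functions given in \cite{ash}. He moves a contour across the line $\Re(s)=0$, on which the poles are dense, and sums the residues by means of Stirling's formula, the convexity bound and Baker's theorem on linear forms in logarithms.

We expand $\varphi(s)$ over the units instead. A smooth partition of unity gives one term for each totally positive unit $u$, and a single application of Poisson summation controls all these terms. Each term vanishes at $s=0$, and its derivative there depends, up to a small error, only on which conjugate of $u$ is the largest. This describes $\varphi(s)$ well enough on the line $\Re(s)=1/\log X$, so no pole has to be crossed. We prove the following.

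\begin{mainthm}
For every totally real cubic field $K$ and every $k\ge3$, as $X\to\infty$,
\begin{align*}
\sum_{n\le X}E_n\log^k\left(\frac Xn\right)
&=\frac{3\sqrt D}{8\pi^2(k+1)R}\Bigg(\sum_{v\ne v_0\text{ good}}\Lt(1,v)\Bigg)(\log X)^{k+1}\\
&\quad+O\left((\log X)^k\right).
\end{align*}
\end{mainthm}

Here $v$ runs over the nontrivial sign characters that are trivial on the units, and $\Lt(s,v)$ is the series paired with the partial Hecke $L$-function $L(s,v)$ by the functional equation. The definitions are in Section 2.

This is Mao's theorem, with the same hypotheses and error term, and with one necessary correction: \cite{mao} prints $L(1,v)$ in place of $\Lt(1,v)$. His argument, like ours, produces the constant in terms of $L'(0,v)$. In passing from $s=0$ to $s=1$ he treats $L(s,v)$ as self-dual. This is valid when $K$ has class number one, and then the two statements are identical (Remark \ref{agree}). For general $K$ the printed statement is false, and we give a counterexample.

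Unfolding a sum over totally positive integers to a cone, and continuing the resulting series one at a time, is the idea of Shintani \cite{shintani76}. We use a smooth cutoff in place of his rational cones. Lemma \ref{key}(c) below is a smooth counterpart of his decomposition of a derivative at $s=0$ according to the real places \cite{shintani77}, which Yamamoto \cite{yamamoto} develops further. Poisson summation combined with smooth partitions of unity is familiar in lattice point problems, for instance from Skriganov \cite{skriganov}. For algebraic simplices see also Borda \cite{borda}.

Section 2 introduces the series attached to the units. In Section 3 we add them up and deduce the Main Theorem. Section 4, which the proof does not use, contains the counterexample, a field of discriminant $25961$.

\section{Dirichlet Series Attached to a Smooth Fundamental Domain}

We embed $K$ in $\RR^3$ by its real places, multiply vectors coordinatewise, and write $\Nm x=x_1x_2x_3$. The lattice $O_K$ has covolume $\sqrt D$ and dual lattice $\fd^{-1}$. Let $P=(0,\infty)^3$ and $U^+=O_K^\times\cap P$. By Dirichlet's theorem, $\log U^+$ is a lattice in the plane $H=\{y: y_1+y_2+y_3=0\}$. Its covolume for the measure $dy=dy_1dy_2$ is $R^+=[O_K^\times:\pm U^+]R$. Throughout, $\sigma=\Re(s)$, and implied constants may depend on $K$ and $k$.

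A sign character $v(x)=\prod_j\sgn(x_j)^{e_j}$, with $e_j\in\{0,1\}$, is \emph{good} if it is trivial on $O_K^\times$. (In the language of \cite{mao}, the pair $(0,v)$ is good.) The trivial character is $v_0$. Since $-1$ is a unit, $e=e_1+e_2+e_3$ equals $2$ for every other good $v$. For good $v$ put
\[
L(s,v)=\sum_{0\ne\beta\in O_K/O_K^\times}\frac{v(\beta)}{|\Nm\beta|^s},\qquad
\Lt(s,v)=(-i)^e\sum_{0\ne\xi\in\fd^{-1}/O_K^\times}\frac{v(\xi)}{|D\Nm\xi|^s}.
\]
We quote Hecke's classical functional equation for an ideal class \cite[Ch.~VII, \S\S5, 8]{neukirch}:
\begin{equation}\label{fe}
\gamma_v(s)L(s,v)=\gamma_v(1-s)\Lt(1-s,v),\qquad
\gamma_v(s)=\Big(\frac D{\pi^3}\Big)^{s/2}\prod_{j=1}^3\Gamma\Big(\frac{s+e_j}2\Big).
\end{equation}
For $v\ne v_0$ both sides are entire and bounded in vertical strips. For $v=v_0$ they have simple poles at $0$ and $1$. The factor $(-i)^e$ is the eigenvalue of the Fourier transform on $\prod_jx_j^{e_j}\exp(-\pi x_j^2)$.

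The good characters are the characters of $\{\pm1\}^3$ modulo the signatures of units, so there are $8/[O_K^\times:U^+]=4R/R^+$ of them. By orthogonality,
\[
\zeta_+(s):=\sum_{\alpha\in(O_K\cap P)/U^+}(\Nm\alpha)^{-s}
=\frac{R^+}{4R}\sum_{v\text{ good}}L(s,v).
\]
At $s=0$ the factor $\gamma_{v_0}$ has a triple pole, so $L(s,v_0)=O(|s|^2)$. For the other good $v$ we have $\gamma_v(s)\sim2\pi/s$ and $\gamma_v(1)=\sqrt D/\pi$. Thus \eqref{fe} gives
\begin{equation}\label{const}
\zeta_+(0)=0,\qquad
c:=\frac{3\zeta_+'(0)}{R^+}=\frac{3\sqrt D}{8\pi^2R}\sum_{v\ne v_0\text{ good}}\Lt(1,v).
\end{equation}

Next we fix a nonnegative $\psi\in C_c^\infty(P)$ such that
\[
\rho(x)=\int_0^\infty\psi(x/t)\frac{dt}t
\quad\text{satisfies}\quad
\sum_{u\in U^+}\rho(x/u)=1\qquad(x\in P).
\]
Such a function exists because $P/(\RR_{>0}U^+)$ is compact: take a nonnegative $\psi_0\in C_c^\infty(P)$ that is positive somewhere on each orbit, and divide it by the smooth positive invariant function $\sum_u\int_0^\infty\psi_0(x/(tu))\,dt/t$. Dilating $\psi$ does not change $\rho$, so we may assume that $\Nm x<1$ on the support of $\psi$. Then $\psi(\alpha/t)=0$ for all $\alpha\in O_K$ and $0<t\le1$.

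For a smooth function $h:P\to\RR_{>0}$, homogeneous of degree one, define
\[
Z(s,h)=\sum_{\alpha\in O_K\cap P}\rho(\alpha)h(\alpha)^{-s}.
\]
This converges for $\sigma>3$, since $h(x)\asymp|x|$ on the support of $\rho$. We shall take for $h$ either $\Nm^{1/3}$ or a linear form $\ell_p(x)=p_1x_1+p_2x_2+p_3x_3$, where $0\ne p\in[0,\infty)^3$. Inserting $\sum_u\rho(\alpha/u)=1$ and replacing $\alpha$ by $u\alpha$, we obtain for $\sigma>3$
\begin{equation}\label{unfold}
\sum_{\alpha\in O_K\cap P}(\Tr\alpha)^{-s}=\sum_{u\in U^+}Z(s,\ell_u),
\qquad \zeta_+(s/3)=Z(s,\Nm^{1/3}).
\end{equation}

\begin{lemma}\label{key}
\textup{(a)} The function $(s-3)Z(s,h)$ extends holomorphically to $\sigma>-1$. For $h=\ell_p$ it is smooth jointly in $s$ and $p$.

\textup{(b)} We have $Z(s,\ell_p)\ll(1+|s|)^{3-\sigma}$, uniformly for $0\le\sigma\le5/2$ and for $p$ in a compact subset of $[0,\infty)^3\setminus\{0\}$.

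\textup{(c)} We have $Z(0,h)=0$ for all $h$. The derivatives $b_j=Z'(0,x_j)$ satisfy $b_1+b_2+b_3=\zeta_+'(0)$.
\end{lemma}

\begin{proof}
Let $t\ge1$, and let $g$ be a smooth function vanishing outside the support of $\psi$. By Poisson summation,
\[
\Delta_t(g):=\sum_{\alpha\in O_K}g(\alpha/t)-\frac{t^3}{\sqrt D}\int g\,dx
=\frac{t^3}{\sqrt D}\sum_{0\ne\xi\in\fd^{-1}}\widehat g(t\xi).
\]
We bound the first expression trivially, and the second by $\widehat g(\xi)\ll\|g\|_{C^4}|\xi|^{-4}$. This gives
\begin{equation}\label{delta}
\Delta_t(g)\ll\min\left(t^3\|g\|_\infty,\ t^{-1}\|g\|_{C^4}\right).
\end{equation}
For $\sigma>3$, the definition of $\rho$ and the homogeneity of $h$ show that
\begin{equation}\label{cont}
\begin{split}
Z(s,h)&=\int_1^\infty\sum_{\alpha\in O_K}(\psi h^{-s})(\alpha/t)\,\frac{dt}{t^{s+1}}\\
&=\frac1{(s-3)\sqrt D}\int\psi h^{-s}\,dx+\int_1^\infty\Delta_t(\psi h^{-s})\,\frac{dt}{t^{s+1}}.
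\end{split}
\end{equation}
By \eqref{delta} the last integral converges locally uniformly for $\sigma>-1$. So do its derivatives in $s$ and $p$, since differentiating only changes the test function and introduces powers of $\log t$. This proves (a).

For (b), put $T=1+|s|$. Then $\|\psi\ell_p^{-s}\|_\infty\ll1$ and $\|\psi\ell_p^{-s}\|_{C^4}\ll T^4$, so
\[
Z(s,\ell_p)\ll1+\int_1^Tt^{2-\sigma}dt+T^4\int_T^\infty t^{-2-\sigma}dt\ll T^{3-\sigma}.
\]

At $s=0$ the second line of \eqref{cont} does not involve $h$. Hence $Z(0,h)=Z(0,\Nm^{1/3})=\zeta_+(0)=0$. The derivative of that line at $s=0$ is a constant plus a linear functional of $\log h$. Since $\log\Nm^{1/3}$ is the mean of the three functions $\log x_j$, the mean of the $b_j$ is $Z'(0,\Nm^{1/3})=\zeta_+'(0)/3$.
\end{proof}

\section{Summing over the Units}

By \eqref{unfold} and the definition of $E_a$, for $\sigma>3$ we have
\begin{equation}\label{phi}
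\varphi(s)=\sum_{u\in U^+}Z(s,\ell_u)-\frac{\kappa^{3-s}}{2\sqrt D}\,\zeta(s-2).
\end{equation}
We now compare the sum with an integral over $H$.

\begin{prop}\label{est}
The function $\varphi(s)$ extends holomorphically to $\sigma>0$. For $0<\sigma\le5/2$, with $c$ as in \eqref{const},
\[
\varphi(s)-\frac cs\ll
\begin{cases}
\sigma^{-2}|s|^2&\text{if }|s|\le1,\\
\sigma^{-2}|s|^{3-\sigma}&\text{if }|s|\ge1.
\end{cases}
\]
\end{prop}

\begin{proof}
In this strip we have the standard bound $\zeta(s-2)\ll(1+|s|)^{3-\sigma}$. So the last term of \eqref{phi} is within the stated error, and it remains to treat the sum.

For $y\in H$, let $m$ be its largest coordinate and $m-w$ the second largest. Let $H_j$ be the sector where $m=y_j$. Each of the six orderings of the coordinates gives a region $0\le w\le3m/2$, on which $dy=dm\,dw$. Therefore, for $\sigma>0$,
\begin{equation}\label{ints}
\int_{H_j}e^{-sm}\,dy=\frac3{s^2},\qquad
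\int_He^{-\sigma m-w}\,dy\le\frac6\sigma.
\end{equation}

Tile $H$ by the translates $Q_u=\log u+Q$ of a fundamental parallelogram $Q$ for $\log U^+$. Suppose that $y\in Q_u\cap H_j$, so that $\log u=y+O(1)$. The vector $p=u/u_j$ has $p_j=1$, and its other two coordinates are $O(e^{-w})$. In particular $p$ stays in a fixed compact set not containing $0$, and
\begin{equation}\label{scale}
Z(s,\ell_u)=u_j^{-s}Z(s,\ell_p),\qquad\log u_j=m+O(1).
\end{equation}
By Lemma \ref{key}(a) and (b), we get $(s-3)Z(s,\ell_u)\ll e^{-\sigma m}$ locally uniformly in $\sigma>0$, and $Z(s,\ell_u)\ll e^{-\sigma m}(1+|s|)^{3-\sigma}$ in the strip. Average these bounds over $y\in Q_u$, sum over $u$, and use \eqref{ints}. The first bound shows that \eqref{phi} continues $\varphi(s)$ to $\sigma>0$. There is no pole at $s=3$, because the original series converges for $\sigma>2$. The second bound gives the estimate for $|s|\ge1$.

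Now let $|s|\le1$. By Lemma \ref{key}(a) and (c), Taylor's formula in $s$ and then in $p$ gives
\[
Z(s,\ell_p)=sZ'(0,\ell_p)+O(|s|^2)=sb_j+O\left(|s|e^{-w}+|s|^2\right).
\]
Since $u_j^{-s}=e^{-sm}(1+O(|s|))$, equation \eqref{scale} becomes
\[
Z(s,\ell_u)=sb_je^{-sm}+O\left(|s|e^{-\sigma m-w}+|s|^2e^{-\sigma m}\right)
\qquad(y\in Q_u\cap H_j).
\]
Again we average over $Q_u$, which has area $R^+$, and sum over $u$. By \eqref{ints},
\[
\sum_{u\in U^+}Z(s,\ell_u)=\frac{3(b_1+b_2+b_3)}{R^+s}+O\left(\frac{|s|}\sigma+\frac{|s|^2}{\sigma^2}\right).
\]
The main term is $c/s$ by Lemma \ref{key}(c), and the error is $O(|s|^2/\sigma^2)$ because $|s|\ge\sigma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $\sigma>0$, the integral $\frac{\Gamma(k+1)}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}x^ss^{-k-1}ds$ equals $\log^kx$ if $x\ge1$, and $0$ if $0<x<1$. Hence, with $\sigma=5/2$,
\[
\sum_{n\le X}E_n\log^k\left(\frac Xn\right)
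=\frac{\Gamma(k+1)}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}\varphi(s)\frac{X^s}{s^{k+1}}\,ds.
\]
Let $X\ge10$. Since $k\ge3$, Proposition \ref{est} allows us to move the line to $\sigma=1/\log X$, where $|X^s|=e$. The term $c/s$ contributes exactly $c(\log X)^{k+1}/(k+1)$, which by \eqref{const} is the asserted main term. The contribution of $\varphi(s)-c/s$ is
\[
\ll\sigma^{-2}\int_{|s|\le1}|s|^{1-k}\,|ds|+\sigma^{-2}\int_{|s|\ge1}|s|^{-1-\sigma}\,|ds|
\ll\sigma^{-k}+\sigma^{-3}\ll(\log X)^k.\qedhere
\]
\end{proof}

\begin{rmk}\label{agree}
Let $v\ne v_0$ be good. If $K$ has class number one, then $L(s,v)$ is the full $L$-function of a quadratic character, and so is a quotient of two Dedekind zeta functions. Thus $\gamma_v(s)L(s,v)$ is invariant under $s\mapsto1-s$, and \eqref{fe} gives $\Lt=L$. We recover the formula exactly as printed in \cite{mao}. For any class number, if $\fd=(\delta)$ is principal, the substitution $\xi=\beta/\delta$ gives
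\begin{equation}\label{sign}
\Lt(s,v)=-v(\delta)L(s,v).
\end{equation}
So the printed formula also holds whenever $v(\delta)=-1$ for each good $v\ne v_0$.
\end{rmk}

\section{A Numerical Example}

We show here that $\Lt$ cannot be replaced by $L$ in the Main Theorem. All the computations can be checked by hand.

Let $K=\QQ(\theta)$, where $\theta$ is a root of $f(x)=x^3-12x^2+25x-1$. The discriminant $25961=13\cdot1997$ of $f$ is squarefree, so $O_K=\ZZ[\theta]$, $D=25961$ and $\fd=(f'(\theta))$. The values of $f$ at $0,1,\ldots,10$ are
\begin{equation}\label{values}
-1,\ 13,\ 9,\ -7,\ -29,\ -51,\ -67,\ -71,\ -57,\ -19,\ 49,
\end{equation}
and $27f(28/3)=1$. Hence $0<\theta_1<2<\theta_2<\theta_3<28/3$, and both $\theta$ and $\eta=28-3\theta$ are totally positive units. The units $\theta$ and $\theta\eta$ are nonsquares modulo $\fp=(3,\theta-2)$, and $\eta$ is a nonsquare modulo $(7,\theta-3)$. So $-1,\theta,\eta$ generate the units modulo squares. It follows that $O_K^\times=\pm U^+$, and all three characters $\sgn(x_ix_j)$ with $i<j$ are good.

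From now on let $v(x)=\sgn(x_1x_3)$. The signs of $f'(\theta)$ are $(+,-,+)$. By \eqref{sign}, we have $\Lt=-L$ for $v$, and $\Lt=L$ for the other two characters. The sum of $L$-values in \cite{mao} therefore exceeds the one in the Main Theorem by $2L(1,v)$.

\begin{prop}
For this field $L(1,v)>0$. Consequently the Main Theorem becomes false if $\Lt$ is replaced by $L$.
\end{prop}

\begin{proof}
The functions $\Gamma(s/2)$ and $\Gamma((s+1)/2)$ are the Mellin transforms of the positive functions $2e^{-t^2}$ and $2te^{-t^2}$, the first of which is decreasing. By multiplicative convolution, $\gamma_v(s)/\gamma_v(1)=\int_0^\infty\omega(t)t^{s-1}dt$ with $\omega$ positive and decreasing. The values at $s=1,2$ and the residue at $s=0$ give
\[
\int_0^\infty\omega\,dt=1,\qquad
\int_0^\infty t\omega\,dt=\frac{\sqrt D}{4\pi}<13,\qquad
\omega\le\frac{2\pi^2}{\sqrt D}<\frac18.
\]
By \eqref{fe}, $\gamma_v(s)L(s,v)$ changes sign under $s\mapsto1-s$. Moving the line below to $\sigma=-1$ therefore proves the first equality in
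\[
L(1,v)=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{\gamma_v(s)L(s,v)}{\gamma_v(1)\,s(s-1)}\,ds
=\sum_{(\beta)\ne(0)}v(\beta)W(|\Nm\beta|).
\]
The second follows by termwise integration, with $W(n)=\int_n^\infty(1/n-1/t)\,\omega(t)\,dt$. Since $1/n-1/t\le t/(4n^2)$, we have $0\le W(n)\le13/(4n^2)$. Since $\min(1,1/t)$ is nonincreasing and $\omega\le1/8$ has total mass one,
\[
W(1)=1-\int_0^\infty\min(1,1/t)\,\omega(t)\,dt\ge1-\frac18\int_0^8\min(1,1/t)\,dt>0.61.
\]

The list \eqref{values} shows that $2$, $5$ and $11$ are inert, and that each of $3$ and $7$ is a product of two primes, of degrees $1$ and $2$. The Euler factors of $\zeta_K(2)$ at these five primes have product less than $1.182$. From $\zeta(2)=\pi^2/6$ we get $\prod_{q\ge13}(1-q^{-2})^{-1}<1.023$, the product being over primes. Hence $\zeta_K(2)<1.182\cdot1.023^3<1.27$. The ideal $\fp$, of norm $3$, is not principal, because $\fp^2=(\theta-2)$ and $v(\theta-2)=-1$. Therefore
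\[
L(1,v)>0.61-\frac{13}4\left(1.27-1-\frac19\right)>0.\qedhere
\]
\end{proof}

\end{document}
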